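# Universal connections on Grassmannians of nearly minimal dimension

Claude

*Autonomous unpublished manuscript*

## Introduction:

In 1961 Narasimhan and Ramanan [NR] proved that every metric connection on a vector bundle is the pull-back of the canonical connection over a Grassmannian $Gr_p(\mathbb K^q)$, provided $q$ is large enough in terms of the rank $p$ and the dimension $n$ of the base. How large $q$ must be has remained open. This is the analogue, for connections, of the dimension problem in Nash's embedding theorem.

For unitary connections the original bound was $(n+1)(2n+1)p^3$. Schlafly improved it and studied the local question (see [S1], [S2]). A count of jets shows that $q$ is at least $(n+1)p/2-(n-1)/2$. The best global result known to us is due to D'Ambra [D], who used the Nash–Gromov theory [Gr]. Her bound, for orthogonal connections, has main term $(n+3)p/2$. She reached $(n+1)p/2$ for real analytic connections near a point. Thus, for smooth connections, even the rate of growth of $q$ with $p$ was undetermined.

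We determine this rate. On closed manifolds of dimension $n\ge 3$, for orthogonal, unitary and symplectic connections alike, the least $q$ satisfies
$$\frac{(n+1)p}{2}-\frac n2\;<\;q\;<\;\frac{(n+1)p}{2}+7n .$$
So the jet count is correct up to an error independent of the rank. Our main theorem is more general: the target may be any bundle with connection of sufficient rank, and the inducing map may be taken uniformly close to any given embedding. In Section 5 we show that the jet count fails for unitary connections on surfaces, and we say what remains open. In particular, we do not obtain the exact value of $q$.

The proof has three steps. In these dimensions, for large $p$, the normal variations of a map are too few to solve the linearized equation algebraically. We first show that they suffice on every tangent hyperplane. For this we replace a sum of partial tangent spaces by the intersection of their annihilators and specialize to coordinate subspaces. That method goes back to Terracini [Te] and is applied to skew-symmetric tensors in [CGG]. Next we build a rapidly oscillating approximate solution whose linearization is underdetermined elliptic, with a uniformly bounded right inverse. Finally we correct it by a contraction, avoiding loss of derivatives by a device like Günther's [Gü].

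## 1. Preliminaries, Bundles and Induced Connections.

Let $\mathbb K$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, and put $\kappa=\dim_{\mathbb R}\mathbb K$. Our $\mathbb K$-bundles are smooth and Hermitian, with scalars acting on the right. Connections are smooth and preserve the metric.

We write $v^*$ for the functional $\langle v,\cdot\rangle$, and $\mathfrak u(E)$ for the skew-Hermitian endomorphisms of $E$. Put $\mathfrak u(p)=\mathfrak u(\mathbb K^p)$ and
$$w\wedge v=wv^*-vw^*\in\mathfrak u(E).$$
This product is $\mathbb R$-bilinear and alternating. For the inner product $\langle\sigma,\sigma'\rangle=\frac12\operatorname{Re}\operatorname{tr}(\sigma^*\sigma')$ on $\mathfrak u(E)$ we have
$$\langle\sigma,w\wedge v\rangle=\operatorname{Re}(w^*\sigma v).\tag{1}$$

An *isometric embedding* of bundles over $M$ is a bundle map $X:E\to F$ with $X^*X=1$. A connection $D$ on $F$ then *induces* the connection $X^*\circ D\circ X$ on $E$.

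Suppose that $F=M\times\mathbb K^q$ and $D=d$. Then $X$ amounts to a map $M\to Gr_p(\mathbb K^q)$ together with an isometry of $E$ with the pulled-back tautological bundle. The induced connection is the pull-back of the canonical one.

**Question:** What is the least integer $q_{\mathbb K}(n,p)$ such that every connection on every $\mathbb K$-bundle of rank $p$ over a closed $n$-manifold is induced from $(M\times\mathbb K^{q},d)$ with $q=q_{\mathbb K}(n,p)$?

The expected answer comes from a classical count (compare [S2], [D]), which we include for completeness.

**Proposition 1.1:** *We have*
$$q_{\mathbb K}(n,p)\ge\frac{(n+1)p}{2}+(n-1)\Big(\frac12-\frac1\kappa\Big).$$

*Proof:* On a trivial bundle, $X$ is a map to the Stiefel manifold $St$ of orthonormal $p$-frames in $\mathbb K^q$, and the induced connection form is $X^*dX$. Its $j$-jet at a point is a smooth function of the $(j+1)$-jet of $X$. If all $j$-jets of $\mathfrak u(p)$-valued 1-forms arise, Sard's theorem gives
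$$\binom{n+j+1}{n}\dim St\ \ge\ \binom{n+j}{n}\,n\dim\mathfrak u(p).$$
Letting $j\to\infty$ we get $\dim St\ge n\dim\mathfrak u(p)$. Now substitute
$$\dim St=\kappa p(q-p)+\dim\mathfrak u(p),\qquad \dim\mathfrak u(p)=\kappa p(p+1)/2-p.\qquad\square$$

## 2. Filling configurations.

Let $U$ be a real vector space of dimension $k\ge2$.

**Definition 2.1:** A list of pairs $(\lambda_a,v_a)\in U\times\mathbb K^p$ *fills* if the subspaces $\lambda_a\otimes(\mathbb K^p\wedge v_a)$ span $U\otimes\mathfrak u(p)$.

By (1), a list fills if and only if the only linear map $\sigma:U\to\mathfrak u(p)$ satisfying
$$\sigma(\lambda_a)v_a=0\quad\text{for all }a$$
is zero. The non-filling lists of a given length form a real algebraic set. Hence, if one list of that length fills, the general one does.

**Lemma 2.2:** *Let $(\lambda_a,v_a)_{a\le k}$ and $(\mu_b,w_b)_{b\le k}$ be general lists in $U\times\mathbb R^2$. If a real trilinear form $T$ on $U\times\mathbb R^2\times\mathbb R^2$ satisfies*
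$$T(\lambda_a,v_a,\cdot)=0,\qquad T(\mu_b,\cdot,w_b)=0\qquad(1\le a,b\le k),$$
*then $T=0$.*

*Proof:* One example suffices. Examples for $U_1$ and $U_2$ combine to give one for $U_1\oplus U_2$, so we need only treat $k=2$ and $k=3$. Let the $\lambda_a$ be a basis of $U$.

**Case 1:** $k=2$. Let $v_1,v_2$ be a basis of $\mathbb R^2$. Put $w_b=v_b$, $\mu_1=\lambda_1+\lambda_2$ and $\mu_2=\lambda_1-\lambda_2$. In view of the first set of conditions, the second says that $T(\lambda_2,v_1,v_b)=T(\lambda_1,v_2,v_b)=0$ for $b=1,2$. So $T=0$.

**Case 2:** $k=3$. Let $v_1,v_2,v_3$ span $\mathbb R^2$ and have sum zero. Put $w_b=v_b$ and $\mu_b=\sum_a(1+\delta_{ab})\lambda_a$. The first conditions give
$$T(\lambda_a,v,w)=\det(v_a,v)f_a(w)$$
for linear forms $f_a$. The second conditions then say that $(1+\delta_{ab})f_a(w_b)$ is a number $c_b$ independent of $a$. Since $\sum_bw_b=0$, we get $c_1+c_2+c_3=c_a/2$ for each $a$. Hence all the $c_b$ vanish, and so do the $f_a$. $\square$

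**Proposition 2.3:** *A general list of $s_0=k(\lceil p/2\rceil+1)$ pairs fills.*

*Proof:* A filling list for $\mathbb K^{p+1}$ projects to a filling list for $\mathbb K^p$, as one sees by extending $\sigma$ by zero. So we may suppose that $p=2\ell$. Write $\mathbb K^p$ as a sum of $\ell$ coordinate blocks $\mathbb K^2$.

Choose general lists $(\lambda_{i,a},v_{i,a})_{a\le k}$ in $U\times\mathbb R^2$, for $0\le i\le\ell$, so that Lemma 2.2 applies to any two of them. For $i\ge1$, place $v_{i,a}$ in the $i$-th block, with zeros elsewhere. Place $v_{0,a}$ in all the blocks at once. This gives $s_0$ pairs in $U\times\mathbb K^p$.

Suppose that $\sigma$ satisfies the vanishing conditions for these pairs. Write it in $2\times2$ blocks $\sigma_{ij}=-\sigma_{ji}^*$. For all $i,j\ge1$ we have
$$\sigma_{ij}(\lambda_{j,b})\,v_{j,b}=0,\qquad v_{i,a}^{t}\,\sigma_{ij}(\lambda_{i,a})=0,$$
the second equation being obtained by taking adjoints.

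If $i\ne j$, apply Lemma 2.2 to each real component of $(\lambda,v,w)\mapsto v^t\sigma_{ij}(\lambda)w$. We get $\sigma_{ij}=0$. The pairs with index $0$ now give $\sigma_{ii}(\lambda_{0,b})v_{0,b}=0$. The lemma, applied to the lists $i$ and $0$, gives $\sigma_{ii}=0$. $\square$

**Corollary 2.4:** *The non-filling lists of length $s_0+c$ have codimension at least $c+1$.*

*Proof:* They form a finite union of submanifolds. Suppose one of these has codimension at most $c$. At any of its points, its tangent space projects onto a coordinate subspace obtained by omitting at most $c$ real coordinates. These coordinates belong to at most $c$ of the pairs.

The projection of the submanifold to some $s_0$ of the pairs is therefore a submersion at that point. By Proposition 2.3 its image contains a filling list. This is impossible, because a list with a filling sublist fills. $\square$

From now on $(M,g)$ is a closed Riemannian manifold of dimension $n\ge3$, and $E$ is a bundle of rank $p$ over $M$ with connection $\nabla$. We fix:

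- an immersion $\theta:M\to\mathbb R^m$, where $m=2n-1$ (see [W]);
- the space $\mathcal T$ spanned by the functions $\cos t_i,\ \sin t_i$ on the torus $\mathbb T^m=(\mathbb R/2\pi\mathbb Z)^m$;
- a finite-dimensional real space $\mathcal S$ of smooth sections of $E$ which evaluates onto every fibre.

Put
$$s=(n-1)(\lceil p/2\rceil+1)+4n-2 .$$

**Proposition 2.5:** *There are $u_1,\dots,u_s\in\mathcal T$, $v_1,\dots,v_s\in\mathcal S$ and $c_0>0$ such that*
$$|\sigma(\xi)|^2+\sum_{a=1}^s\big|\sigma\big(du_a(t)\circ d\theta_x\big)v_a(x)\big|^2\ \ge\ c_0|\sigma|^2$$
*for all $x\in M$, $t\in\mathbb T^m$, unit covectors $\xi\in T_x^*M$ and linear maps $\sigma:T_x^*M\to\mathfrak u(E_x)$.*

*Proof:* Let $P$ be the compact manifold of triples $(x,t,H)$, where $H\subset T_xM$ is a hyperplane. It has dimension $4n-2$. For each triple, the linear map
$$\mathcal T\times\mathcal S\to H^*\times E_x,\qquad (u,v)\mapsto\big((du(t)\circ d\theta_x)|_H,\ v(x)\big)$$
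is onto.

Apply Corollary 2.4 with $k=n-1$ and $c=4n-2$, in local trivializations over $P$. The points of $P\times(\mathcal T\times\mathcal S)^s$ that give a non-filling list form a finite union of submanifolds of codimension greater than $\dim P$. Their projection to $(\mathcal T\times\mathcal S)^s$ has measure zero. Choose $(u_a,v_a)_{a\le s}$ outside it.

If $\sigma(\xi)=0$, then $\sigma$ factors through $H^*$, where $H=\ker\xi$. So the left side of the inequality vanishes only for $\sigma=0$. Compactness gives $c_0$. $\square$

## 3. The linear problem.

Let $h>0$ be small, and give $M$ the metric $g_h=h^{-2}g$. In this section and the next, norms and adjoints are taken with respect to $g_h$ and $\nabla$.

We write $\|\cdot\|$ for the $L^2$ norm and $|\cdot|_j$ for the Hölder norm $C^{j,1/2}$. Hölder quotients are taken between points at distance at most 1. Constants are independent of $h$. For smooth objects, *bounded* and $O(h)$ refer to each of the norms $|\cdot|_j$.

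On a $g_h$-ball of fixed radius, in normal coordinates and a radially parallel frame, the metric is Euclidean and the connection is trivial up to $O(h)$. A fixed smooth section of $E$ is bounded, while a fixed smooth 1-form is $O(h)$.

Call a family of first order operators $A=A_h$ *admissible* if its coefficients are bounded and its symbol satisfies $|A(\xi)\sigma|\ge c|\xi||\sigma|$ for real $\xi$, with $c>0$. We use two standard estimates for such a family. The first is Gårding's inequality,
$$\|\nabla\sigma\|^2\le C\big(\|A\sigma\|^2+\|\sigma\|^2\big).\tag{2}$$
The second is the interior Schauder estimate for the elliptic system $A^*A$ (see [DN]). It bounds the $C^{j+2,1/2}$ norm of $\sigma$ on a unit ball by a constant times the $C^{j,1/2}$ norm of $A^*A\sigma$ plus the $L^2$ norm of $\sigma$, both on the concentric ball of radius 2. Both estimates are proved on balls of fixed size, so their constants do not depend on $h$.

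**Lemma 3.1:** *Let $A$ be admissible, and suppose that $\|\sigma\|\le C\|A\sigma\|$ for all $\sigma$. Then $A^*A:C^{j+2,1/2}\to C^{j,1/2}$ is invertible for each $j\ge0$, and*
$$|\sigma|_{j+2}\le C_j|A^*A\sigma|_j .$$

*Proof:* The operator is elliptic, self-adjoint and injective, hence invertible. Fix $x\in M$ and put $\chi=\exp(-\eta\operatorname{dist}(x,\cdot))$, so that $|d\chi|\le\eta\chi$. From $A(\chi\sigma)=\chi A\sigma+A(d\chi)\sigma$ we get
$$\|A(\chi\sigma)\|^2=\langle A^*A\sigma,\chi^2\sigma\rangle+\|A(d\chi)\sigma\|^2 .$$
Therefore
$$\|\chi\sigma\|^2\le C\|\chi A^*A\sigma\|\,\|\chi\sigma\|+C\eta^2\|\chi\sigma\|^2 .$$
Fix $\eta$ small enough to absorb the last term. Balls of radius $\rho$ have volume at most $C\rho^n$, so $\|\chi\|\le C$. Hence $\|\chi\sigma\|\le C\sup|A^*A\sigma|$. This bounds the $L^2$ norm of $\sigma$ on the ball of radius 2 about $x$, and the Schauder estimate finishes the proof. $\square$

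Proposition 2.5 will give admissibility. To obtain the other hypothesis of Lemma 3.1 we add one more pair, which oscillates faster than the others. Let $e_1,e_2,\dots$ be a real basis of $\mathcal S$, and put
$$\gamma(x,\tau)=\sum_{l}\tau^le_l(x),\qquad\gamma'=\partial_\tau\gamma,\qquad\psi(t)=\sum_{i=1}^m2^i\cos t_i .$$

**Lemma 3.2:** *Fix $(x,t)\in M\times\mathbb T^m$, and put $f(\zeta)=\psi(t+d\theta_x\zeta)$ for $\zeta\in T_xM$. If a linear map $\sigma:T^*_xM\to\mathfrak u(E_x)$ satisfies*
$$\sigma(df(\zeta))\,\gamma'(x,f(\zeta))=0$$
*for all $\zeta$ in an open ball, then $\sigma=0$.*

*Proof:* We first show that $f$ is not constant on any line. On a line with parameter $y$ it has the form $\sum_i2^i\cos(c_i+b_iy)$, and $b\neq0$ because $\theta$ is an immersion. Take the largest $i$ with $b_i\ne0$. The terms of frequency $|b_i|$ cannot cancel, since $2^i>\sum_{1\le l<i}2^l$. Being analytic, $f$ is not constant on any segment either.

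Let $\varphi$ be a real linear functional on $E_x$. Define a polynomial map $Z:\mathbb R\to T_xM$ by
$$\lambda(Z(\tau))=\varphi\big(\sigma(\lambda)\gamma'(x,\tau)\big)\qquad(\lambda\in T_x^*M).$$
By hypothesis, $f$ is constant along the integral curves of the vector field $Z(f(\zeta))$ in the ball. These curves therefore have constant velocity, and by the first paragraph this velocity is zero.

The values of $f$ on the ball fill an interval, so $Z$ is the zero polynomial. As $\varphi$ was arbitrary, $\sigma(\lambda)e_l(x)=0$ for all $\lambda$ and $l$. The $e_l(x)$ span $E_x$, so $\sigma=0$. $\square$

Put $r=s+1$, and let $N\ge1$ be a number to be chosen. With $u_a,v_a$ as in Proposition 2.5, define
$$\lambda_a=d\big(u_a(\theta/h)\big)\quad(a\le s),$$
$$\tau_h=\psi(N\theta/h),\qquad\lambda_r=N^{-1}d\tau_h,\qquad v_r(x)=\gamma'(x,\tau_h(x)).$$
For fixed $N$ all of these are bounded.

We use $g_h$ to regard a $\mathfrak u(E)$-valued 1-form $\sigma$ as a map $T^*M\to\mathfrak u(E)$. Define a bundle map $B$, with values in $E^r$, by
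$$B\sigma=\big(\sigma(\lambda_a)v_a\big)_{a\le r}.$$
By (1), its adjoint is $B^*w=\sum_a\lambda_a\otimes(w_a\wedge v_a)$.

**Proposition 3.3:** *There is an $N$ such that, for small $h$, the operator*
$$A\sigma=(\nabla^*\sigma,\ B\sigma,\ \nabla B\sigma)$$
*is admissible and satisfies $\|\sigma\|\le C\|A\sigma\|$.*

*Proof:* Let $A'\sigma$ consist of $\nabla^*\sigma$ and the $\nabla(\sigma(\lambda_a)v_a)$ with $a\le s$. Its symbol satisfies
$$|A'(\xi)\sigma|^2=|\sigma(\xi)|^2+|\xi|^2\sum_{a\le s}|\sigma(\lambda_a)v_a|^2 .$$
The components of $\lambda_a$ in a $g_h$-orthonormal frame are those of $du_a(\theta/h)\circ d\theta$ in the corresponding $g$-orthonormal frame. So $A'$ is admissible by Proposition 2.5. Hence $A$ is admissible for each fixed $N$, and by (2)
$$\|\nabla\sigma\|^2\le C_1\big(\|A'\sigma\|^2+\|\sigma\|^2\big),\tag{3}$$
where $C_1$ does not depend on $N$.

Let $\mathbb B$ be the $g$-unit ball in $T_xM$. By Lemma 3.2 and the compactness of $M\times\mathbb T^m$, every constant $\sigma$ satisfies
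$$|\sigma|^2\le C\int_{\mathbb B}|\sigma(df)\gamma'(x,f)|^2,$$
uniformly in $(x,t)$. For a variable $\sigma$, apply this to its mean and use the Poincaré inequality. We get
$$\int_{\mathbb B}|\sigma|^2\le C\int_{\mathbb B}\Big(|\sigma(df)\gamma'(x,f)|^2+|\partial\sigma|^2\Big).$$

Transfer this inequality to $M$ by the chart $\zeta\mapsto\exp_x(h\zeta/N)$ and a radially parallel frame, taking $t=N\theta(x)/h$. In this chart the metric $(N/h)^2g$, the connection, $\tau_h$ and the $e_l$ differ from the Euclidean metric, $d$, $f$ and the $e_l(x)$ by at most $Ch/N$ in $C^1$. For small $h$ these errors can be absorbed, for all $N\ge1$.

Rescale to $g_h$ and sum over a cover of $M$ by such balls with bounded overlap. The result is
$$\|\sigma\|^2\le C_2\big(\|\sigma(\lambda_r)v_r\|^2+N^{-2}\|\nabla\sigma\|^2\big),\tag{4}$$
with $C_2$ independent of $N$. Choose $N$ with $N^2\ge2C_1C_2$ and insert (3) in (4). $\square$

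We fix this $N$. Let $\mathcal X$ be the space of pairs $z=(b,w)$ of $C^{2,1/2}$ sections of $\mathfrak u(E)$ and $E^r$. Let $\mathcal Y$ be the Banach space of $\mathfrak u(E)$-valued 1-forms with
$$|\omega|_{\mathcal Y}=|\omega|_1+|d_\nabla\omega|_1<\infty .$$
Define $L:\mathcal X\to\mathcal Y$ by
$$L(b,w)=\nabla b+B^*w .$$

**Proposition 3.4:** *The operator $L$ has a linear right inverse $J:\mathcal Y\to\mathcal X$ whose norm is bounded independently of $h$.*

*Proof:* Lemma 3.1 applies to three operators:

- $1+\nabla^*\nabla$ on sections of $\mathfrak u(E)$;
- $1+\Delta=1+\nabla\nabla^*+d_\nabla^*d_\nabla$ on 1-forms;
- by Proposition 3.3, $A^*A=\nabla\nabla^*+B^*(1+\nabla^*\nabla)B$.

Given $\omega\in\mathcal Y$, put
$$b_1=(1+\nabla^*\nabla)^{-1}\nabla^*\omega,\qquad\omega_1=\omega-\nabla b_1 .$$
Then $|b_1|_2\le C|\omega|_{\mathcal Y}$. Moreover $\nabla^*\omega_1=b_1$ and $d_\nabla\omega_1=d_\nabla\omega-[\Omega,b_1]$, where $\Omega$ is the curvature of $\nabla$. Hence, as distributions,
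$$(1+\Delta)\omega_1=\omega+d_\nabla^*\big(d_\nabla\omega-[\Omega,b_1]\big).\tag{5}$$
The right side has $C^{0,1/2}$ norm at most $C|\omega|_{\mathcal Y}$. It follows that $|\omega_1|_2\le C|\omega|_{\mathcal Y}$.

Now $\sigma=(A^*A)^{-1}\omega_1$ satisfies $|\sigma|_4\le C|\omega|_{\mathcal Y}$. Put
$$J\omega=\big(b_1+\nabla^*\sigma,\ (1+\nabla^*\nabla)B\sigma\big).$$
Then $|J\omega|_2\le C|\omega|_{\mathcal Y}$ and $LJ\omega=\nabla b_1+A^*A\sigma=\omega$. $\square$

## 4. The embedding theorem.

**Theorem 4.1:** *Let $M$ be a closed manifold of dimension $n\ge3$. Let $(E,\nabla)$ and $(F,D)$ be $\mathbb K$-bundles with connection over $M$, of ranks $p$ and $q$, where*
$$q\ \ge\ p+(n-1)\lceil p/2\rceil+6n-2 .$$
*Then every smooth isometric embedding $X_0:E\to F$ is a uniform limit of smooth isometric embeddings which induce $\nabla$ from $D$.*

*Proof:* The hypothesis says that the orthogonal complement of $X_0(E)$ has rank at least $r+n$. A bundle of rank greater than $n$ has a nowhere zero section, so this complement contains a trivial subbundle of rank $r$.

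Replace $F$ by the subbundle $E\oplus\mathbb K^r$, with its induced connection. Then $X_0$ is the inclusion, and
$$D=(\nabla\oplus d)+\Gamma$$
for a fixed smooth skew-Hermitian 1-form $\Gamma$. An isometric embedding $X$ induces the connection $\nabla+\Theta(X)$, where
$$\Theta(X)=X^*\nabla X+X^*\Gamma X$$
is a $\mathfrak u(E)$-valued 1-form. We must solve $\Theta(X)=0$.

**Step 1: The equation.** Put $\varepsilon=h^{1/3}$. For bounded sections $\alpha$ of $\mathfrak u(E)$ and $Y=(Y_1,\dots,Y_r)$ of $E^r$, set
$$\Pi=\sum_aY_aY_a^*,\qquad S=e^{\varepsilon^2\alpha}(1-\varepsilon^2\Pi)^{1/2},\qquad X=(S,\ \varepsilon Y_1^*,\dots,\varepsilon Y_r^*).$$
For small $\varepsilon$ this is defined, $X^*X=1$, and $\sup|X-X_0|\le C\varepsilon$.

Expand $S=1+\varepsilon^2(\alpha-\frac12\Pi)+\cdots$. Since $\sum_aY_a(\nabla Y_a)^*-\frac12\nabla\Pi=\frac12\sum_aY_a\wedge\nabla Y_a$, we obtain
$$\varepsilon^{-2}\Theta(X)=\nabla\alpha+\tfrac12\sum_aY_a\wedge\nabla Y_a+\varepsilon^2G(\varepsilon,\alpha,Y)(\nabla\alpha,\nabla Y)+\varepsilon^{-2}X^*\Gamma X.\tag{6}$$
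Here $G$ is a real linear map which depends smoothly on $(\varepsilon,\alpha,Y)$, including at $\varepsilon=0$. It is given by the same formula in every orthonormal frame of $E$. Note that $\varepsilon^{-2}\Gamma=O(\varepsilon)$, because $\Gamma=O(h)$.

**Step 2: An approximate solution.** Define the bounded sections
$$Y_a^0=u_a(\theta/h)\,v_a\quad(a\le s),\qquad Y^0_r=N^{-1}\gamma(x,\tau_h),$$
$$\alpha^0=-\frac1{2N^2}\int_0^{\tau_h}\gamma(x,\tau)\wedge\gamma'(x,\tau)\,d\tau .$$
A derivative falling on one of the fixed sections $v_1,\dots,v_s$ or $e_l$ is $O(h)$. Thus
$$\nabla Y_a^0=\lambda_a\otimes v_a+O(h)\qquad(1\le a\le r).$$
For $a\le s$ this gives $Y_a^0\wedge\nabla Y_a^0=O(h)$, because $u_a$ is real and $v_a\wedge v_a=0$. For $a=r$, the leading term of $\frac12Y_r^0\wedge\nabla Y_r^0$ is cancelled by that of $\nabla\alpha^0$. So
$$\omega^0:=\nabla\alpha^0+\tfrac12\sum_aY_a^0\wedge\nabla Y_a^0=O(h).$$

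**Step 3: An exact solution.** For $z=(b,w)\in\mathcal X$ with $|z|_2\le1$, put
$$Y=Y^0+w,\qquad\alpha=\alpha^0+b-\tfrac12\sum_aY_a^0\wedge w_a .$$
The terms $Y_a^0\wedge\nabla w_a$ cancel in (6), which becomes
$$\varepsilon^{-2}\Theta(X)=Lz+Q(z),$$
where
$$Q(z)=\omega^0+\sum_aw_a\wedge(\nabla Y_a^0-\lambda_a\otimes v_a)+\tfrac12\sum_aw_a\wedge\nabla w_a+\varepsilon^2G(\nabla\alpha,\nabla Y)+\varepsilon^{-2}X^*\Gamma X .$$

We claim that $Q$ is a smooth map into $\mathcal Y$, and that
$$|Q(0)|_{\mathcal Y}\le C\varepsilon,\qquad\|Q'(z)\|_{\mathcal X\to\mathcal Y}\le C(\varepsilon+|z|_2).\tag{7}$$

The first, second and last terms of $Q$ contain no derivatives of $z$. They are smooth maps into $C^{2,1/2}\subset\mathcal Y$, and they and their differentials have norm at most $C\varepsilon$.

The other two terms have the form $\Phi(\zeta)\nabla\zeta$, where $\zeta$ is $w$ or $(\alpha,Y)$ and $\Phi$ does not depend on the frame. For tangent vectors $e,e'$ we have
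$$d_\nabla\big(\Phi(\zeta)\nabla\zeta\big)(e,e')=\Phi'(\zeta)[\nabla_e\zeta]\,\nabla_{e'}\zeta-\Phi'(\zeta)[\nabla_{e'}\zeta]\,\nabla_e\zeta+\Phi(\zeta)\big(\Omega(e,e')\cdot\zeta\big).$$
No second derivatives of $\zeta$ occur. Since $C^{1,1/2}$ is a Banach algebra on which composition with smooth functions is smooth, both terms are smooth maps into $\mathcal Y$. The first of them is a bounded quadratic map of $w$. The second is $\varepsilon^2$ times a map which is bounded together with its differential. This proves (7).

Put $\Psi(z)=-JQ(z)$. By (7) and Proposition 3.4, there is a fixed $\delta>0$ such that, for small $h$, the map $\Psi$ sends the ball $|z|_2\le\delta$ to itself and has $\|\Psi'\|\le\frac12$ there. Its unique fixed point $z$ in this ball has $|z|_2\le C\varepsilon$. It satisfies $Lz+Q(z)=0$, that is, $\Theta(X)=0$.

**Step 4: Smoothness.** We use the parameter trick (compare [A]). Fix $h$ so small that $|z|_2<\delta/4$, and fix $x_0\in M$. Choose a smooth family of diffeomorphisms $\phi_y$ of $M$, for $y$ near $0$ in $\mathbb R^n$, such that $\phi_0$ is the identity and $y\mapsto\phi_y(x_0)$ is a chart. Lift them smoothly to isometries of $E$ by parallel transport, and put
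$$\Psi_y=\phi_y^*\circ\Psi\circ(\phi_y^*)^{-1}.$$

This map is given by the same formulas as $\Psi$, with the smooth data $g_h,\nabla,\Gamma,\alpha^0,Y^0,\lambda_a,v_a$ replaced by their pull-backs. The pull-backs depend smoothly on $y$ in every Hölder norm, and the norms of $\mathcal X$ and $\mathcal Y$ change only to equivalent ones. By (5), $J$ is built from differential operators and inverses of invertible elliptic operators. Hence $(y,z)\mapsto\Psi_y(z)$ is smooth.

The implicit function theorem gives fixed points $z_y\in\mathcal X$ of $\Psi_y$ which depend smoothly on $y$, with $z_0=z$. For small $y$, the section $(\phi_y^*)^{-1}z_y$ is a fixed point of $\Psi$ of norm less than $\delta$, so it equals $z$. Therefore
$$y\mapsto(\phi_y^*z)(x_0)=z_y(x_0)$$
is smooth. This says that $z$ is smooth near $x_0$.

So $X$ is smooth, induces $\nabla$, and lies within $C\varepsilon$ of $X_0$. Letting $h\to0$ proves the theorem. $\square$

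**Corollary 4.2:** *For $n\ge3$, every $p\ge1$ and $\mathbb K=\mathbb R,\mathbb C,\mathbb H$,*
$$\frac{(n+1)p}{2}+(n-1)\Big(\frac12-\frac1\kappa\Big)\ \le\ q_{\mathbb K}(n,p)\ \le\ p+(n-1)\Big\lceil\frac p2\Big\rceil+6n-2 .$$
*In particular $|q_{\mathbb K}(n,p)-(n+1)p/2|<7n$, and $q_{\mathbb K}(n,p)/p\to(n+1)/2$ as $p\to\infty$.*

*Proof:* The lower bound is Proposition 1.1. Every bundle of rank $p$ over an $n$-manifold embeds isometrically in the trivial bundle of rank $p+n$. So Theorem 4.1 applies with $F$ trivial and $D=d$. $\square$

## 5. Closing Remarks.

The assumption $n\ge3$ was used in Lemma 2.2, which is false for $k=1$. It cannot be removed. For unitary connections on surfaces the jet count predicts $3p/2$, but the true rate is different.

**Proposition 5.1:** *We have $2p\le q_{\mathbb C}(2,p)\le 2p+17$.*

*Proof:* Pull a connection back to $M\times S^1$, apply Corollary 4.2, and restrict to a slice. This gives $q_{\mathbb K}(2,p)\le2p+17$ for each $\mathbb K$.

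For the lower bound, work in local coordinates and a local unitary frame. Put $W_i=(1-XX^*)\partial_iX$. The curvature of the induced connection is
$$\Omega_{12}=W_1^*W_2-W_2^*W_1 .$$
If $q<2p$, then $W_1$ has rank at most $q-p<p$. A nonzero vector $v$ in its kernel satisfies $v^*\Omega_{12}v=0$. So a connection for which $i\Omega_{12}$ is definite at some point cannot be induced. $\square$

For orthogonal and symplectic connections on surfaces we only know that the rate lies between $3/2$ and $2$.

Theorem 4.1 also holds on compact manifolds with boundary, since the bundles, the connections and $X_0$ extend to the double. We have not treated non-compact manifolds.

Finally, Corollary 4.2 leaves open the term of order $n$ in $q_{\mathbb K}(n,p)$. Because of that term, our bound improves on those with main term $(n+3)p/2$ only when $p$ is large compared with $n$; the condition $p\ge7n$ is enough.
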